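\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\title[Pseudospectrum of elliptic quadratic operators]{An elementary approach to the pseudospectrum of elliptic quadratic differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K. Pravda-Starov proved that a non-normal elliptic quadratic differential operator has semiclassical quasimodes at every interior point of the numerical range of its symbol. We give a short proof, which is the same in all dimensions and uses only linear algebra and integration of polynomials. An average over finitely many changes of sign gives a point where the Poisson bracket is negative. At that point, the quasimode is a Gaussian times an explicit polynomial. We also give a direct proof of the companion resolvent estimate on the boundary of the numerical range.
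\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some facts about pseudospectrum}

The $\eps$-pseudospectrum of a closed operator $A$ on a Hilbert space is the set where $\|(A-z)^{-1}\|\geq\eps^{-1}$, this norm being infinite on the spectrum. It shows how far perturbations of size $\eps$ can move the spectrum \cite{TE}. For a normal operator it is the $\eps$-neighbourhood of the spectrum. Otherwise it can be much larger, a standard example being the rotated harmonic oscillator $D_x^2+e^{i\theta}x^2$, with $0<\theta<\pi$ and $D_x=i^{-1}\partial_x$ (see \cite{Da,Zw}).

\subsection{Elliptic quadratic differential operators}

Let $q$ be a complex-valued quadratic form on $\rr^{2n}=\rr^n_x\times\rr^n_\xi$, $n\geq1$. We assume that $q$ is \emph{elliptic}, meaning that it vanishes only at the origin. Write $X=(x,\xi)$ and $q(X)=\sum q_{jk}X_jX_k$, with $q_{jk}=q_{kj}$. The Weyl quantization of $q$ is
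\begin{equation}\label{weyl}
q^w=\sum_{j,k=1}^{2n}q_{jk}Z_jZ_k,\qquad Z=(x_1,\dots,x_n,D_{x_1},\dots,D_{x_n}).
\end{equation}
Pravda-Starov \cite{PS} showed that the behaviour of the rotated oscillator is typical. If $q^w$ is not normal and $q$ is not onto $\cc$, the resolvent grows faster than any polynomial along each half-line from the origin interior to the range of $q$. He also bounded the resolvent on the boundary half-lines of finite order. Our purpose is to give simpler proofs of both results. References to \cite{PS} are to its arXiv version.

\subsection{Semiclassical pseudospectrum}

Let $q(x,h\xi)^w$, $0<h\leq1$, be the operator obtained by replacing $D_x$ with $hD_x$ in \eqref{weyl}. As in \cite{PS}, a point $z$ lies outside the \emph{semiclassical pseudospectrum of index} $\mu\geq0$ when
\[
\|(q(x,h\xi)^w-z)^{-1}\|=O(h^{-\mu}),\qquad h\to0^+.
\]
The semiclassical pseudospectrum of \emph{infinite index} is the intersection of those of finite index. A dilation makes $q(x,h\xi)^w$ unitarily equivalent to $hq^w$, so that
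\begin{equation}\label{scale}
\|(q(x,h\xi)^w-z)^{-1}\|=h^{-1}\|(q^w-h^{-1}z)^{-1}\|.
\end{equation}

\section{Statement of the results}

\subsection{Notation and preliminary facts}\label{prelim}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\rr^n)$, and
\[
H_fg=\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g
\]
for the Poisson bracket. For polynomials $f,g$ of degree at most two,
\begin{equation}\label{comm}
[f^w,g^w]=-i\{f,g\}^w.
\end{equation}
The \emph{numerical range} of $q$ is $\Sigma(q)=q(\rr^{2n})$. Throughout, $q$ is elliptic and $\Sigma(q)\neq\cc$. The second condition follows from the first when $n\geq2$. Apart from elementary linear algebra and semigroup theory, we use three classical facts.
\begin{enumerate}
\item[(A)] There is $\zeta\in\cc^*$ such that $\re(\zeta q)$ is positive definite. Hence $\Sigma(q)$ is a closed sector with vertex $0$ and opening less than $\pi$ \cite[Lemma 3.1]{Sj74}.
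\item[(B)] Let $B=\{u\in L^2: x^\alpha D_x^\beta u\in L^2,\ |\alpha+\beta|\leq2\}$, a Hilbert space in which $\Sch(\rr^n)$ is dense. With domain $B$, the operator $q^w$ is closed, its graph norm is equivalent to the norm of $B$, and its adjoint is $\bar q^w$ with domain $B$. For every $z\in\cc$, the map $q^w-z:B\to L^2$ is Fredholm of index $0$. See \cite[Theorem 3.5]{Sj74} and \cite[\S4]{Ho95}.
\item[(C)] For each linear symplectic map $\chi$ of $\rr^{2n}$, there is a unitary operator $U$ on $L^2$, which is an automorphism of $\Sch(\rr^n)$, such that $U^{-1}f^wU=(f\circ\chi)^w$ for all polynomials $f$ \cite[Theorem 18.5.9]{Ho}.
\end{enumerate}
By \eqref{comm}, we have $\|q^wu\|^2-\|\bar q^wu\|^2=2(\{\re q,\im q\}^wu,u)$ for $u\in\Sch(\rr^n)$. In view of (B), it follows that
\begin{equation}\label{normal}
q^w\text{ is normal}\iff\{\re q,\im q\}\equiv0.
\end{equation}
In particular, $\Sigma(q)$ has positive opening when $q^w$ is not normal.

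\subsection{The main results}

\subsubsection{Interior of the numerical range}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 2.2.1]{PS}}]\label{interior}
Let $q$ be an elliptic quadratic form on $\rr^{2n}$, $n\geq1$, such that $\Sigma(q)\neq\cc$ and $q^w$ is not normal. For every $z$ in the interior of $\Sigma(q)$ and every $N\in\nn$, there are $h_0>0$ and functions $u_h\in\Sch(\rr^n)$, $0<h\leq h_0$, with
\[
\|u_h\|=1,\qquad\|q(x,h\xi)^wu_h-zu_h\|=O(h^N)\quad\text{as }h\to0^+.
\]
Thus the interior of $\Sigma(q)$ lies in the semiclassical pseudospectrum of infinite index.
\end{theorem}

The proof in \cite{PS} treats $n=1$ by normal forms and the quasimodes of \cite{Da}. For $n\geq2$ it has three steps. A study of intersections of lines with quadrics shows that $\{\re q,\im q\}$ is non-zero somewhere on $q^{-1}(z)$. As the sign may be the wrong one, a recurrence argument is then used to violate condition $(\overline\Psi)$. Finally, the quasimodes come from a semiclassical version of the necessity of condition $(\Psi)$ for solvability \cite[Theorem 26.4.7]{Ho}. A second argument in \cite{PS} obtains the right sign by integrating the bracket over $q^{-1}(z)$, using \cite[Lemma 3.1]{DSZ}. It still needs the first step, and it excludes finitely many half-lines, over which $q$ has critical points.

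Our main observation is that this integral can be replaced by a sum over $2^{2n}$ points (Lemma \ref{sign}). This gives both the non-vanishing and the sign, at every interior point, so condition $(\overline\Psi)$ is not needed.

That a negative bracket produces quasimodes is due to H\"ormander, Davies and Zworski; see \cite{Da,Zw,DSZ}. We do not quote this result. We construct the quasimodes by viewing the linearized symbol as an annihilation operator, an idea found in Borthwick and Uribe \cite{BU} and in Guillemin, Uribe and Wang \cite{GUW}. For a quadratic symbol it reduces to a one-line recursion on polynomials, with no eikonal equation, cutoff or symbolic calculus. The same recursion gives more.

\begin{proposition}\label{expo}
In Theorem \ref{interior}, the bound $O(h^N)$ can be replaced by $O(e^{-c/h})$, for some $c>0$ depending on $q$ and $z$.
\end{proposition}

The exponential bound is known: it is deduced in \cite{HSV} from \cite{PS} and the analytic theory of \cite{DSZ}. The survey \cite{KSTV} also records it, and attributes to \cite{PS} the bracket condition at every interior point. Our contribution lies in the proofs.

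\subsubsection{Boundary of the numerical range}

Let $\Delta$ be one of the two open half-lines forming $\partial\Sigma(q)\setminus\{0\}$, and let $z\in\Delta$. Write $q-z=p_1+ip_2$ with $p_1,p_2$ real. For $I=(i_1,\dots,i_d)\in\{1,2\}^d$, put $|I|=d$ and $p_I=H_{p_{i_1}}\cdots H_{p_{i_{d-1}}}p_{i_d}$. The order at $X\in q^{-1}(z)$ is
\[
k(X)=\sup\{d: p_I(X)=0\text{ whenever }1\leq|I|\leq d\}.
\]
The \emph{order of $q$ on $\Delta$} is the supremum of $k(X)$ over $q^{-1}(z)$. By homogeneity, it does not depend on $z\in\Delta$.

\begin{theorem}[{\cite[Theorem 2.2.2]{PS}}]\label{boundary}
Let $q$ be as in Theorem \ref{interior}, and of finite order $k$ on $\Delta$. Then $k$ is even, and $\Delta$ does not meet the semiclassical pseudospectrum of index $k/(k+1)$.
\end{theorem}

In \cite{PS} this is derived from the general subelliptic estimate of \cite[Theorem 1.4]{DSZ}. We use instead the semigroup strategy of Sj\"ostrand \cite{Sj10} and of Hitrik, Pravda-Starov and Viola \cite{HPV}. The smoothing estimate it requires (Lemma \ref{smooth}) is known, by FBI transforms \cite{HPV} or by polar decomposition \cite{AB}. We obtain it from the energy identity and \eqref{comm}, by adapting the commutation argument behind reverse Poincar\'e inequalities for Kolmogorov diffusions (see \cite{BGM,QZ}). The algebra in Lemma \ref{order} is that of the singular space of \cite{HPS}; see also \cite[\S1]{HPV}.

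\section{The proofs of the results}

\subsection{The interior of the numerical range}

Let $q$ and $z$ be as in Theorem \ref{interior}. By \eqref{normal}, the real quadratic form $\beta=\{\re q,\im q\}$ is not identically zero.

\subsubsection{The sign of the Poisson bracket}

\begin{lemma}\label{sign}
There is $X_0\in\rr^{2n}$ with $q(X_0)=z$ and $\beta(X_0)<0$.
\end{lemma}

\begin{proof}
Multiplying $q$ and $z$ by $\zeta\in\cc^*$ multiplies $\beta$ by $|\zeta|^2$. By (A), we may therefore assume that $\re q$ is positive definite. Choose a basis $e_1,\dots,e_{2n}$ of $\rr^{2n}$, not necessarily symplectic, in which
\[
q\Big(\sum_jy_je_j\Big)=\sum_j(1+i\alpha_j)y_j^2,\qquad\alpha_j\in\rr.
\]
At the point $e_j$ we have $d\im q=\alpha_j\,d\re q$, so $\beta(e_j)=0$. Thus $\beta$ has no diagonal terms:
\[
\beta\Big(\sum_jy_je_j\Big)=\sum_{j<k}\beta_{jk}y_jy_k .
\]
Since $z$ is an interior point, $z-\delta\sum_j(1+i\alpha_j)\in\Sigma(q)$ for some $\delta>0$. Hence $z=\sum_j(1+i\alpha_j)s_j^2$ with \emph{all} $s_j>0$. The points
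\[
X_\eps=\sum_j\eps_js_je_j,\qquad\eps\in\{-1,1\}^{2n},
\]
all satisfy $q(X_\eps)=z$, and
\[
\sum_\eps\beta(X_\eps)=0,\qquad\sum_\eps\eps_j\eps_k\,\beta(X_\eps)=2^{2n}\beta_{jk}s_js_k\quad(j<k).
\]
Some $\beta_{jk}$ is non-zero, so the numbers $\beta(X_\eps)$ are not all zero. As their sum is zero, one of them is negative.
\end{proof}

\subsubsection{Construction of the quasimodes}

\begin{proof}[Proof of Theorem \ref{interior}]
Take $X_0=(x_0,\xi_0)$ from Lemma \ref{sign}, and let $\ell$ be the linear form $dq(X_0)$. The unitary operator
\[
T_hv(x)=h^{-n/4}e^{ix\cdot\xi_0/h}v\big(h^{-1/2}(x-x_0)\big)
\]
conjugates $(x,hD_x)$ to $X_0+h^{1/2}Z$. Since $q$ is quadratic and $q(X_0)=z$,
\[
T_h^{-1}\big(q(x,h\xi)^w-z\big)T_h=h^{1/2}\ell^w+hq^w.
\]
We have $\{\re\ell,\im\ell\}=\beta(X_0)=-\kappa^2$ with $\kappa>0$, while $\{x_1,\xi_1\}=-1$. So the pair $(\kappa^{-1}\re\ell,\kappa^{-1}\im\ell)$ extends to a system of linear symplectic coordinates. In other words, $\ell\circ\chi=\kappa(x_1+i\xi_1)$ for some linear symplectic map $\chi$. With $U$ given by (C),
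\[
U^{-1}\ell^wU=\kappa(x_1+\partial_{x_1}).
\]
Let $g(x)=\pi^{-n/4}e^{-|x|^2/2}$, so that $\|g\|=1$. For every polynomial $p$ in $x$, we obtain
\begin{equation}\label{conj}
\big(q(x,h\xi)^w-z\big)T_hU(gp)=T_hU\Big(g\,\big(h^{1/2}\kappa\,\partial_{x_1}p+hRp\big)\Big),
\end{equation}
where $R=g^{-1}(q\circ\chi)^wg$. This operator is independent of $h$. It is a linear combination of products of two operators among the $x_k$ and $\partial_{x_k}$, so it maps polynomials to polynomials. Define polynomials $p_j$, independent of $h$, by
\begin{equation}\label{rec}
p_0=1,\qquad p_{j+1}(x)=-\frac1\kappa\int_0^{x_1}(Rp_j)(t,x_2,\dots,x_n)\,dt,
\end{equation}
and set
\[
v_h=T_hU\Big(g\sum_{j=0}^Mh^{j/2}p_j\Big)\in\Sch(\rr^n).
\]
Since $\kappa\,\partial_{x_1}p_0=0$ and $\kappa\,\partial_{x_1}p_{j+1}=-Rp_j$, the sum in \eqref{conj} telescopes. Therefore
\begin{equation}\label{error}
\big\|\big(q(x,h\xi)^w-z\big)v_h\big\|=h^{1+M/2}\|gRp_M\|,\qquad
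\big|\|v_h\|-1\big|\leq\sum_{j=1}^Mh^{j/2}\|gp_j\|.
\end{equation}
It remains to take $M=2N$ and $u_h=v_h/\|v_h\|$, for $h$ small.
\end{proof}

\subsubsection{Exponential accuracy}

This refinement is not used elsewhere.

\begin{proof}[Proof of Proposition \ref{expo}]
For an integer $\nu\geq1$ and a polynomial $p$, put
\[
|p|_\nu=\sum_\alpha\nu^{-|\alpha|/2}|\partial^\alpha p(0)|.
\]
Directly from this definition,
\[
|\partial_{x_k}p|_\nu\leq\nu^{1/2}|p|_\nu,\qquad
|x_kp|_\nu\leq\frac{\deg p+1}{\nu^{1/2}}|p|_\nu,\qquad
\Big|\int_0^{x_1}p\Big|_\nu=\nu^{-1/2}|p|_\nu.
\]
Hence $|Rp|_\nu\leq C\nu|p|_\nu$ when $\deg p\leq3\nu$, with $C$ independent of $\nu$. As $\deg p_j\leq3j$, the recursion \eqref{rec} gives $|p_\nu|_\nu\leq(C\kappa^{-1}\nu^{1/2})^\nu$. Moreover, $\|x^\alpha g\|^2\leq\alpha!$ and $\nu^{|\alpha|}/\alpha!\leq e^{n\nu}$, so Taylor's formula yields $\|gp\|\leq e^{n\nu/2}|p|_\nu$. Thus there is $C_0>0$ with
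\[
\|gp_\nu\|+\|gRp_\nu\|\leq(C_0\nu^{1/2})^\nu,\qquad\nu\geq1.
\]
Take $M=\lfloor(e^2C_0^2h)^{-1}\rfloor$, with $h$ small. Then $(C_0^2\nu h)^{\nu/2}\leq e^{-\nu}$ for $1\leq\nu\leq M$. The two quantities in \eqref{error} are at most $he^{-M}$ and $(e-1)^{-1}<1$ respectively, and the result follows.
\end{proof}

\subsection{The boundary of the numerical range}

Let $q$, $\Delta$ and $k$ be as in Theorem \ref{boundary}, and fix $z\in\Delta$. Multiplying $q$ and $z$ by a constant of modulus one changes neither the resolvent norm nor the real span of the $p_I$ of a given length. By (A), we may thus assume that
\[
q=a+ib,\qquad a=\sum_r\ell_r^2,\qquad\Sigma(q)\cap i\rr=\Delta\cup\{0\},
\]
where $b$ is real and the $\ell_r$ are finitely many real linear forms.

\subsubsection{The order of the symbol}

The operators $H_a$, $H_b$ and $H_q$ act on the finite-dimensional space of complex linear forms on $\rr^{2n}$.

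\begin{lemma}\label{order}
We have $k=2m$ for some integer $m$, and the forms $H_q^j\ell_r$, $0\leq j\leq m$, span all complex linear forms.
\end{lemma}

\begin{proof}
Let $W_j$ be the complex span of the real forms $H_b^l\ell_r$, $0\leq l\leq j$. Since $H_af=2\sum_r\{\ell_r,f\}\ell_r$, the operator $H_a$ maps every linear form into $W_0$. Hence $H_a$ and $H_b$ map $W_j$ into $W_{j+1}$. By induction, $W_j$ is also spanned by the $H_q^l\ell_r$, $0\leq l\leq j$.

For $X\in q^{-1}(z)$, let $\mu=\mu(X)\leq+\infty$ be the first index $j$ such that $W_j$ does not vanish at $X$. We have $\mu\geq1$, because $a(X)=0$. A non-zero bracket $p_I$ of length $d\geq2$ is obtained, up to sign, by applying $d-1$ operators $H_a$ or $H_b$ to $a$. By Leibniz's rule, it is a sum of products $ff'$ with $f\in W_j$, $f'\in W_l$ and $j+l=d-1$. So it vanishes at $X$ if $d\leq2\mu$. If $\mu$ is finite, the same rule gives
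\[
H_b^{2\mu}a(X)=\binom{2\mu}{\mu}\sum_r\big(H_b^\mu\ell_r(X)\big)^2>0.
\]
Thus $k(X)=2\mu(X)$, and $k=2m$ with $m=\max_{q^{-1}(z)}\mu$.

Suppose that $W_m$ vanishes at a real point $X\neq0$. Then $a(X)=0$, so $q(X)\in\Delta$ by ellipticity. A multiple of $X$ then lies in $q^{-1}(z)$ and has $\mu>m$, which is impossible. As $W_m$ is spanned by real forms, it contains all linear forms.
\end{proof}

\subsubsection{A smoothing estimate}

Write $Q=q^w$ and $\|Zw\|^2=\sum_j\|Z_jw\|^2$, and let $B_1=\{w\in L^2:\|Zw\|<\infty\}$. If $w\in B_1$ and $Qw\in L^2$, then $(Qw,w)=\sum q_{jl}(Z_lw,Z_jw)$, by density of $\Sch(\rr^n)$ in $B_1$. Consequently,
\begin{equation}\label{energy}
\re(Qw,w)=\sum_r\|\ell_r^ww\|^2\geq0,\qquad|(Qw,w)|\leq C\|Zw\|^2.
\end{equation}
In particular $Q+1:B\to L^2$ is injective, hence bijective by (B). So $-Q$ generates a contraction semigroup $e^{-tQ}$, and $D(Q^2)$ is a core for $Q$.

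\begin{lemma}\label{smooth}
There are $C,t_0>0$ such that, for $0<t\leq t_0$ and $u\in D(Q^2)$,
\[
\|Ze^{-tQ}u\|^2\leq Ct^{-(k+1)}\|u\|^2.
\]
\end{lemma}

\begin{proof}
The function $v(t)=e^{-tQ}u$ is $C^1$ with values in $B$. For $0\leq s\leq t$, put
\[
w(\tau)=(e^{i\tau H_q}\ell_r)^w\,v(t-s+\tau),\qquad0\leq\tau\leq s.
\]
This function is $C^1$ with values in $B_1$. By \eqref{comm}, $[Q,f^w]=-(iH_qf)^w$ for every linear form $f$, and so $w'=-Qw$. By \eqref{energy}, $\|w\|$ is non-increasing, whence
\[
\|(e^{isH_q}\ell_r)^wv(t)\|\leq\|\ell_r^wv(t-s)\|.
\]
Since $\frac{d}{dt}\|v\|^2=-2\sum_r\|\ell_r^wv\|^2$, it follows that
\begin{equation}\label{gram}
\sum_r\int_0^t\|(e^{isH_q}\ell_r)^wv(t)\|^2\,ds\leq\frac12\|u\|^2.
\end{equation}
We now bound the left-hand side from below, for $t\leq1$. Taylor's formula gives
\[
(e^{isH_q}\ell_r)^wv(t)=\sum_{j=0}^ms^jf_{r,j}+O\big(s^{m+1}\|Zv(t)\|\big),\qquad
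f_{r,j}=\frac{i^j}{j!}(H_q^j\ell_r)^wv(t).
\]
The Gram matrix of $1,s,\dots,s^m$ in $L^2(0,1)$ is positive definite. After rescaling $s$, this shows that
\[
\int_0^t\Big\|\sum_{j=0}^ms^jf_{r,j}\Big\|^2ds\geq c\sum_{j=0}^mt^{2j+1}\|f_{r,j}\|^2,
\]
with $c>0$. By Lemma \ref{order}, $\|Zv(t)\|^2\leq C\sum_{r,j}\|f_{r,j}\|^2$. Hence the left-hand side of \eqref{gram} is at least $(c't^{2m+1}-C't^{2m+3})\|Zv(t)\|^2$, with $c'>0$ and $C'$ independent of $t$ and $u$. As $k=2m$, this proves the lemma.
\end{proof}

\subsubsection{The resolvent estimate}

\begin{proof}[Proof of Theorem \ref{boundary}]
The order $k$ is even by Lemma \ref{order}. Let $\lambda\in\rr$, let $u\in D(Q^2)$ with $\|u\|=1$, and put $\eps=\|(Q-i\lambda)u\|$. For $0<t\leq t_0$, set $v=e^{-t(Q-i\lambda)}u$. Contractivity gives
\[
\|v\|\leq1,\qquad\|v-u\|\leq t\eps,\qquad\|(Q-i\lambda)v\|\leq\eps.
\]
By \eqref{energy} and Lemma \ref{smooth}, there is a constant $C_1>0$ such that
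\[
|\lambda|\,\|v\|^2\leq|(Qv,v)|+\eps\leq C_1t^{-(k+1)}+\eps.
\]
For $|\lambda|$ large, we may choose $t=(8C_1/|\lambda|)^{1/(k+1)}$. Either $t\eps\geq1/2$, or else $\|v\|\geq1/2$ and the last inequality gives $\eps\geq|\lambda|/8$. In both cases $\eps\geq c|\lambda|^{1/(k+1)}$, with $c>0$ independent of $u$ and $\lambda$.

This bound extends from the core $D(Q^2)$ to $B$. By (B), $Q-i\lambda$ is therefore invertible for large $|\lambda|$, and
\[
\|(Q-i\lambda)^{-1}\|\leq c^{-1}|\lambda|^{-1/(k+1)}.
\]
Taking $i\lambda=z/h$ and using \eqref{scale}, we conclude that
\[
\|(q(x,h\xi)^w-z)^{-1}\|=O\big(h^{-k/(k+1)}\big).\qedhere
\]
\end{proof}

\end{document}
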